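# The Fox–Sudakov density theorem by one double count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fox and Sudakov proved that every graph with edge density at least $\epsilon$ and at least $32\Delta\epsilon^{-\Delta}n$ vertices contains every $n$-vertex bipartite graph of maximum degree $\Delta$. We give a half-page proof by a weighted form of the Kővári–Sós–Turán double count. It uses no dependent random choice lemma, no hypergraph embedding lemma and no codegree threshold. It shows that $(\epsilon^{-\Delta}+\Delta\epsilon^{-1})n$ vertices suffice, even if the degrees are bounded on only one side. The same count gives the counting version of their theorem.

## 1. Introduction

Throughout, $0<\epsilon\le 1$. The main theorem of Fox and Sudakov is the following.

**Theorem 1** ([6, Theorem 1.1]). *Let $H$ be a bipartite graph with $n$ vertices and maximum degree $\Delta\ge1$. Every graph with $N\ge 32\Delta\epsilon^{-\Delta}n$ vertices and at least $\epsilon\binom N2$ edges contains $H$.*

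### Previous proofs

The original proof uses dependent random choice to find a large set in which almost all $\Delta$-subsets have many common neighbours. It then embeds an auxiliary hypergraph vertex by vertex, maintaining a hierarchy of good sets. Conlon [3] independently proved a similar result with a slightly weaker bound. The survey [7] lowers the constant $32$ to $8$. Conlon, Fox and Sudakov [4, Theorem 4.7] removed the factor $\Delta$ by using the Lovász local lemma in the embedding step.

The simplest previous proof that I know is Lee's [10, Section 2]. Suppose $H$ has parts $U$ and $W$, with $|U|=a$ and all degrees in $W$ at most $d$. Lee shows that $(1+\eta)\epsilon^{-d}n$ vertices suffice, provided that

$$\epsilon^{d(d-2)}\le\eta<1\qquad\text{and}\qquad \frac{a^d}{a(a-1)\cdots(a-d+1)}\le 1+\eta .$$

His version for bipartite host graphs [10, Theorem 2.3] gives Theorem 1 for $\Delta\ge2$ after padding $U$ with isolated vertices. He first proves a dependent random choice lemma that produces a large set of small average "defect". He then maps $U$ randomly into that set and embeds $W$ greedily.

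The recent embedding theorem of Draganić and Sudakov [5] also covers non-bipartite $H$. It assumes that the host has many cliques of order $4\Delta$, whereas the host in Theorem 1 may be bipartite.

### What is new

We give a direct proof of the following statement.

**Theorem 2.** *Let $H$ be a bipartite graph with $n$ vertices in which every vertex of one part has degree at most $d$, where $d\ge 1$. Every graph $G$ with*

$$N\ge(\epsilon^{-d}+d\epsilon^{-1})\,n$$

*vertices and at least $\epsilon\binom N2$ edges contains $H$.*

Since $\epsilon^{-d}+d\epsilon^{-1}\le(d+1)\epsilon^{-d}$, this implies Theorem 1 for all values of the parameters. Applied to the majority colour, it gives the Ramsey bound $r(H)\le(2^d+2d)n$. The main term $\epsilon^{-d}n$ is the same as Lee's, and there are no side conditions.

The main contribution is the proof. It shows that the inequality used by Kővári, Sós and Turán [9] for complete bipartite graphs holds for every such $H$, once vertices of small degree are ignored.

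Two ingredients are borrowed. Weighting a set by the reciprocal of its number of common neighbours goes back to Alon, Krivelevich and Sudakov [1]. Combining these weights with a random injection and a sorted greedy extension is taken from Lee [10]. Our observation is that no special set has to be constructed to receive the injection. We apply these two ideas in the neighbourhood of each vertex and add up the results, and the weights cancel exactly.

## 2. Proof of Theorem 2

Let $H$ have parts $U$ and $W$, of sizes $a$ and $b$, with the degrees in $W$ at most $d$. We may assume that $H$ has an edge. Lowering $d$ to the largest degree in $W$ and then adding edges, we may assume that each $w\in W$ has a neighbourhood $S_w\subseteq U$ of size exactly $d$. In particular, $d\le a$.

Split $V(G)$ into a set $A$ of size $m=\lfloor dn/\epsilon\rfloor$ and a set $B$ of size $N-m\ge\epsilon^{-d}n$, with at least $\epsilon m|B|$ edges between them. This is possible because a random split has at least that many on average. Discard all other edges. Write $\Gamma(v)$ for the neighbourhood of a vertex and $\Gamma(S)$ for the common neighbourhood of a set. Suppose that $G$ does not contain $H$.

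**One neighbourhood.** Fix $v\in B$ with $\deg v\ge a$, and any injection $f:U\to\Gamma(v)$. Give each $w\in W$ the list $L_w=\Gamma(f(S_w))\subseteq B$. It is nonempty, since it contains $v$.

Try to pick distinct representatives of the lists greedily, shortest list first. Success would extend $f$ to a copy of $H$, so we get stuck, say at the $k$th list. That list has fewer than $k$ elements, and hence so does each of the first $k$ lists. Therefore

$$\sum_{w\in W}\frac1{|L_w|}>1. \tag{1}$$

For a uniformly random $f$, each $f(S_w)$ is a uniformly random $d$-subset of $\Gamma(v)$. Averaging (1) over $f$ gives

$$\binom{\deg v}{d}<\;b\sum_{S\subseteq\Gamma(v),\ |S|=d}\frac1{|\Gamma(S)|}.$$

**The double count.** Sum over these vertices $v$. A $d$-set $S\subseteq A$ lies in exactly $|\Gamma(S)|$ neighbourhoods, so its terms $1/|\Gamma(S)|$ add up to at most $1$. Hence

$$\sum_{v\in B:\ \deg v\ge a}\binom{\deg v}{d}\le b\binom md. \tag{2}$$

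**Convexity.** Write $t_+=\max(t,0)$, and note that $\epsilon m\ge d(n-1)\ge a$. Using (2) with $d\le a$, then the convexity of $t\mapsto (t_+)^d$, and then Bernoulli's inequality, we get

$$b\;\ge\;\sum_{v\in B}\Big(\frac{\deg v-a+1}{m}\Big)_+^{d}\;\ge\;|B|\,\epsilon^d\Big(1-\frac{a-1}{\epsilon m}\Big)^{d}\;\ge\; n\Big(1-\frac{a-1}{n-1}\Big)=\frac{nb}{n-1}.$$

This is a contradiction. $\square$

Theorems 1 and 2 are now proved, and nothing below is needed for them.

## 3. Comparison with the earlier proofs

| Proof | Preparing the host | Embedding $U$ |
|---|---|---|
| Fox–Sudakov [6] | dependent random choice with $\Delta$ sampled vertices and a codegree threshold | induction with a hierarchy of good sets |
| Conlon–Fox–Sudakov [4] | the same lemma | asymmetric local lemma |
| Lee [10] | dependent random choice with two sampled vertices and a defect function cut off at a threshold | random injection, with a correction for tuples having repeated entries |
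| Section 2 | none beyond the bipartition, which all four proofs use | average over all injections |

Each earlier proof must find one set that is both large and rich in common neighbours. In Lee's proof this takes three steps:

1. a lower bound on the $d$th moment of the size of a random common neighbourhood;
2. an upper bound on its expected total defect;
3. a tuned linear combination of the two, so that one outcome has both properties.

Here the first step becomes the usual convexity estimate on degrees. The second becomes the identity $|\Gamma(S)|\cdot|\Gamma(S)|^{-1}=1$. The third disappears, together with the threshold and the slack parameter $\eta$, because no set is selected.

In the language of dependent random choice, summing over $v$ corresponds to sampling a single vertex. That case is familiar from other settings, for example [7, Lemma 5.1]. Lee's Lemma 2.2 allows it, although his embedding theorem samples two vertices. With one vertex, the probability of capturing $S$ is exactly proportional to $|\Gamma(S)|$. This is why a plain double count can replace the lemma.

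## 4. The counting version

Fox and Sudakov also show that, under the hypotheses of Theorem 1, there are at least $(2^7\Delta)^{-n/2}\epsilon^{\Delta n}N^n$ labelled copies of $H$ [6, Theorem 1.6]. Counting the choices in the greedy step recovers this in a stronger form.

**Theorem 3.** *Under the hypotheses of Theorem 1, let the parts of $H$ have sizes $a\le b$. Then the host graph $G$ contains at least*

$$(2^6\Delta)^{-n/2}\,\epsilon^{\,a+\Delta b}\,N^n$$

*labelled copies of $H$.*

This implies their bound, since $a+\Delta b\le\Delta n$.

**Proof.** Let $U$ and $W$ be the parts of sizes $a$ and $b$, and let $d\le\Delta$ be the largest degree in $W$. Add edges so that all degrees in $W$ equal $d$. This cannot increase the number of labelled copies.

Split $V(G)$ into sets $A$ and $B$, each of size at least $N/3$, with at least $\epsilon|A||B|$ edges between them. Discard the other edges. Put

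$$x=\frac{\epsilon|A|}{2d}\ge\frac{\epsilon N}{6\Delta}\ge5n,\qquad y=\frac{\epsilon^d|B|}{2}\ge\frac{\epsilon^\Delta N}{6}\ge 5n .$$

For $v\in B$ with $\deg v\ge x$, let $\mu(v)$ be the mean of $1/|\Gamma(S)|$ over the $d$-subsets $S$ of $\Gamma(v)$. The double count gives

$$\sum_{v\in B:\ \deg v\ge x}\mu(v)\binom{\deg v}{d}\le\frac{|A|^d}{d!}.$$

Since $x\ge d$, convexity and Bernoulli's inequality give

$$\sum_{v\in B:\ \deg v\ge x}\binom{\deg v}{d}\ge\frac{|B|(\epsilon|A|-x)^d}{d!}\ge y\,\frac{|A|^d}{d!}.$$

So some $v\in B$ has $\deg v\ge x$ and $\mu(v)\le1/y$.

There are at least $(x-a)^a$ injections $f:U\to\Gamma(v)$. For each of them, let $\ell_1\le\dots\le\ell_b$ be the sizes of the lists $L_w$, and put $\sigma=\sum_k1/\ell_k$. The mean of $\sigma$ over all $f$ is $b\mu(v)\le b/y$.

Since the sizes are sorted, $k\le\sigma\ell_k$. So if $\sigma<1$, the greedy procedure has at least $(1-\sigma)\ell_k$ choices at step $k$. By the AM–GM inequality, $\prod_k\ell_k\ge(b/\sigma)^b$. Hence every $f$ has at least $(b/\sigma-b)_+^b$ extensions to a copy of $H$.

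This bound is a convex, non-increasing function of $\sigma>0$. By Jensen's inequality, the mean number of extensions is at least $(y-b)^b$. The number of labelled copies is therefore at least

$$(x-a)^a(y-b)^b\ge\Big(\frac45\Big)^nx^ay^b\ge\Big(\frac2{15}\Big)^n\Delta^{-a}\epsilon^{\,a+\Delta b}N^n.$$

The theorem follows, as $2/15>1/8$ and $a\le n/2$. $\square$

## 5. A remark on Turán numbers

For $b\ge2$, the argument for (1) gives slightly more. The first $k$ lists have at most $k-1$ elements each, so the sum is at least $k/(k-1)\ge b/(b-1)$. Thus every $H$-free bipartite graph with parts $A$ and $B$ satisfies

$$\sum_{v\in B:\ \deg v\ge a}\binom{\deg v}{d}\le(b-1)\binom{|A|}{d},$$

where $d\ge 1$ is the largest degree in $W$. For $H=K_{d,b}$ this is exactly the Kővári–Sós–Turán inequality. A related bound, stated for Berge hypergraphs, appears in [2, Theorem 7].

Now let $G$ be an $H$-free graph with $N$ vertices and density $\epsilon$. Splitting it as in Section 2, with any $0<m<N$, and applying convexity gives

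$$\epsilon\le\frac{a-1}{m}+\Big(\frac{b-1}{N-m}\Big)^{1/d}.$$

For fixed $H$ with $b,d\ge2$, the choice $m=\lceil N^{3/4}\rceil$ yields

$$\mathrm{ex}(N,H)\le\big(\tfrac12+o(1)\big)(b-1)^{1/d}N^{2-1/d}.$$

This is the bound $O(N^{2-1/d})$ of Füredi [8] and of Alon, Krivelevich and Sudakov [1], with the leading constant of the Kővári–Sós–Turán bound for $K_{d,b}$.
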